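\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Transfer Functions and Automorphisms of Hardy Algebras: Direct Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
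\maketitle

\begin{abstract}
Muhly and Solel proved that the contractions in the Hardy algebra $H^\infty(E)$ of a $W^*$-correspondence $E$ over $M$ give exactly the Schur class operator functions, and exactly the transfer functions of system matrices. From this they derived a description of the automorphisms of $H^\infty(E)$. We give short, mutually independent proofs of both results. For the first, we read a system matrix as a matrix over $M$ and $E$ and form its transfer function inside the algebra. For the second, we build the M\"obius automorphisms out of those of the unit disc. The automorphism theorem is obtained for all $M$ and $E$, and its original statement is corrected in the case of an infinite dimensional atomic center.
\end{abstract}

\section{Introduction}

A $W^*$-correspondence $E$ over a von Neumann algebra $M$ determines an ultraweakly closed operator algebra $H^\infty(E)$, introduced by Muhly and Solel in \cite{MS04}. For $M=E=\mathbb{C}$ it is the algebra of bounded analytic functions on the disc, and for $M=\mathbb{C}$, $E=\mathbb{C}^n$ it is the free semigroup algebra $\cL_n$. Once a faithful normal representation $\sigma$ of $M$ is chosen, each $X\in H^\infty(E)$ defines an operator-valued function $\widehat X$ on a ball $\bD(E^\sigma)^*$. The paper \cite{MS08} contains two principal theorems about these functions, and we reprove both.

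The first says that three classes coincide: the functions $\widehat X$ with $\|X\|\le1$, the functions whose Pick kernel is completely positive, and the transfer functions
\[
A+B(I-L_\eta^*D)^{-1}L_\eta^*C
\]
of system matrices. Most of the work lies in producing $X$ from a system matrix. In \cite{MS08} one builds a block Toeplitz operator on the Fock space of the dual correspondence and bounds it by computing its entries. The commutant theorem of \cite{MS04} then places it in $H^\infty(E)$, and its values are found by duality and Ces\`aro summation. Ball, Biswas, Fang and ter Horst \cite{BBFH} recast the theorem in terms of reproducing kernel correspondences. The proofs known to us all recognize $H^\infty(E)$ as a commutant.

We avoid that step. After the state space is enlarged, $A$ and $B$ have entries in $M$, while $C$ and $D$ have entries in $E$. Replacing the latter by creation operators gives a contractive matrix over $H^\infty(E)$, and $X$ is a limit of transfer functions of its finite sections (Theorem \ref{evaluation}). The norm estimate takes two lines. We use no commutant theorem, double dual or interpolation theorem.

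The second theorem factors an automorphism of $H^\infty(E)$ that fixes $M$ into a M\"obius part and a unitary part. Its proof in \cite{MS08} draws on the first theorem, an operator substitute for the maximum principle, infinite dimensional holomorphy, and Harris's classification of biholomorphic maps. The later study \cite{Ar} takes the result as its starting point. Our proof needs none of these tools. A central vector of $E$ behaves as a single variable, so the M\"obius automorphism is implemented by a tensor product of copies of a classical unitary on $H^2$ (Proposition \ref{mobius}). A Schwarz lemma finishes the argument (Theorem \ref{automorphisms}).

This proof does not require $E$ to be faithful or the center of $M$ to be atomic. It also shows that \cite[Theorem 4.22]{MS08} needs a correction: if the center is infinite dimensional, the M\"obius parameter can have norm one (Example \ref{counter}). Corollary \ref{composition} says exactly when the original conclusion holds.

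Several ingredients are borrowed. Theorem \ref{easy} is the usual Cauchy kernel computation \cite{MS04,MS09,BBFH}. Theorem \ref{realization} is the lurking isometry argument \cite{Ag,Ba}, applied as in \cite{MS08} to the Kolmogorov decomposition of \cite{BBLS}; we only shorten the extension step. Substituting operators into a realization is the familiar route to von Neumann inequalities \cite{Ag}. Unitaries implementing the M\"obius automorphisms of $\cL_n$ were found by Voiculescu \cite{Vo}; see also \cite{DP,PS}. The norm comparison in Lemma \ref{schwarz} comes from \cite{DP} and \cite[Theorem 4.21]{MS08}, and testing an ultraweakly continuous character on powers of a creation operator is familiar from the theory of $\cL_n$. The decomposition (\ref{words}) is standard in free probability; see, for instance, \cite{GJKPR}. Recent work on kernels over correspondences, with a different aim, appears in \cite{BMS}.

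\section{Preliminaries}

We fix a von Neumann algebra $M$ and a $W^*$-correspondence $E$ over $M$. Thus $E$ is a self-dual right Hilbert $M$-module, with a left action given by a normal unital $*$-homomorphism of $M$ into $\cL(E)$. It is \emph{full} if its inner products span an ultraweakly dense subspace of $M$. Inner products are linear in the second variable. Direct sums and tensor products of correspondences are the self-dual ones.

Two facts from \cite[Section 3]{Pa} will be used. Bounded module maps between self-dual modules are adjointable. Every $\xi\in E$ has a polar decomposition $\xi=e\ip\xi\xi^{1/2}$, in which $\ip ee$ is the support projection of $\ip\xi\xi$.

The Fock space is $\cF(E)=\bigoplus_{n\ge0}E^{\otimes n}$, where $E^{\otimes0}=M$. We identify $M$ with its left action on $\cF(E)$. The creation operators $T_\xi x=\xi\otimes x$, $\xi\in E$, satisfy
\[
T_\xi^*T_\zeta=\ip\xi\zeta,\qquad aT_\xi a'=T_{a\xi a'}\quad(a,a'\in M).
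\]
Elements of the algebra generated by $M$ and the $T_\xi$ will be called \emph{polynomials}. Their norm closure is $\cT_+(E)$ and their ultraweak closure is $H^\infty(E)$.

For $X\in H^\infty(E)$, let $X_n\in E^{\otimes n}$ be the components of the vector $X1\in\cF(E)$. Then
\begin{equation}\label{coefficients}
X\zeta=\sum_{n\ge0}X_n\otimes\zeta\qquad(\zeta\in E^{\otimes m}).
\end{equation}
Indeed, this is clear for polynomials, and the inner product of either side with an elementary tensor is ultraweakly continuous in $X$. So $X1$ determines $X$, and $\bE_0(X):=X_0$ is an ultraweakly continuous homomorphism onto $M$.

If $R$ is a von Neumann algebra, an \emph{$R$-space} is a Hilbert space carrying a normal unital representation of $R$. A bounded operator between $R$-spaces is \emph{$R$-linear} if it intertwines the representations. We write $K^{(J)}$ for the direct sum of copies of $K$ indexed by $J$. The following lemma is standard; compare \cite[Theorem IV.5.5]{Ta}.

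\begin{lemma}\label{multiples}
Let $K$ be a faithful $R$-space, $H$ any $R$-space, and $\kappa\ge\dim H$ an infinite cardinal. Then there is an $R$-linear isometry of $H$ into $K^{(\kappa)}$.
\end{lemma}

\begin{proof}
The space $H$ is a direct sum of at most $\kappa$ cyclic $R$-spaces. Each of these embeds in $K^{(\mathbb N)}$, because every normal state of $R$ is a countable sum of vector functionals $\ip{k}{\cdot\,k}$ with $k\in K$.
\end{proof}

Now fix a faithful normal representation $\sigma$ of $M$ on $\cE$, and put $N=\sigma(M)'$. The Hilbert space $E\otimes\cE$ is an $M$-space through the left action on $E$, and an $N$-space through $b\mapsto I\otimes b$. For $\xi\in E$, the operator $L_\xi h=\xi\otimes h$ is $N$-linear, and $L_\xi^*L_\zeta=\sigma(\ip\xi\zeta)$.

\begin{definition}
The \emph{dual} $E^\sigma$ is the space of $M$-linear operators $\eta:\cE\to E\otimes\cE$. It is a correspondence over $N$, with $b\cdot\eta\cdot b'=(I\otimes b)\eta b'$ and $\ip\eta\zeta=\eta^*\zeta$. Its open unit ball is $\bD(E^\sigma)$. For $\eta,\zeta\in E^\sigma$ and $b\in N$ we put $\theta_{\eta,\zeta}(b)=\eta^*(I\otimes b)\zeta$.
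\end{definition}

If $H$ is an $N$-space, so is $E^\sigma\otimes H$. For $\eta\in E^\sigma$ we write $L_\eta:H\to E^\sigma\otimes H$ for the map $h\mapsto\eta\otimes h$. Then $\|L_\eta\|\le\|\eta\|$, and $L_\eta^*bL_\zeta$ is the action of $\theta_{\eta,\zeta}(b)$ on $H$.

Two lemmas complete the preparation. Both are known from \cite{MS04}, and we include their proofs.

\begin{lemma}\label{intertwiners}
\begin{enumerate}
\item[(i)] Every $N$-linear operator $Y:\cE\to E\otimes\cE$ equals $L_\xi$ for some $\xi\in E$.
\item[(ii)] The map $\eta\otimes h\mapsto\eta h$ is an $N$-linear unitary from $E^\sigma\otimes\cE$ onto $E\otimes\cE$.
\item[(iii)] If $E$ is full, then $E\otimes\cE$ is a faithful $N$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\zeta\mapsto Y^*L_\zeta$ is a bounded module map from $E$ to $N'=\sigma(M)$. By self-duality there is a $\xi$ with $Y^*L_\zeta=L_\xi^*L_\zeta$ for all $\zeta$. Hence $Y=L_\xi$.

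(ii) The map is isometric and $N$-linear by the definitions. Lemma \ref{multiples} gives an $M$-linear coisometry from a multiple of $\cE$ onto $E\otimes\cE$. Its entries lie in $E^\sigma$, so the map is onto.

(iii) If $I\otimes b=0$, then $\sigma(\ip\xi\zeta)b=L_\xi^*(I\otimes b)L_\zeta=0$ for all $\xi,\zeta$, and so $b=0$.
\end{proof}

For $\eta\in\bD(E^\sigma)$, set $\eta^{(0)}=I$ and $\eta^{(n+1)}=(I_E\otimes\eta^{(n)})\eta$. Since $\|\eta^{(n)}\|\le\|\eta\|^n$, the column $k_\eta=(\eta^{(n)})_{n\ge0}$ is a bounded $M$-linear operator from $\cE$ to $\cF(E)\otimes\cE$. For $X\in H^\infty(E)$ define
\begin{equation}\label{value}
\widehat X(\eta^*)h=k_\eta^*(X1\otimes h)=\sum_{n\ge0}\eta^{(n)*}(X_n\otimes h).
\end{equation}

\begin{lemma}\label{cauchy}
The map $X\mapsto\widehat X(\eta^*)$ is the unique ultraweakly continuous homomorphism with $a\mapsto\sigma(a)$ and $T_\xi\mapsto\eta^*L_\xi$. Moreover, for $\eta,\zeta\in\bD(E^\sigma)$ and $b\in N$,
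\begin{equation}\label{eigen}
k_\eta^*(X\otimes I)=\widehat X(\eta^*)k_\eta^*,\qquad
k_\eta^*(I\otimes b)k_\zeta=(id-\theta_{\eta,\zeta})^{-1}(b).
\end{equation}
\end{lemma}

\begin{proof}
Continuity is clear from (\ref{value}). We have $k_\eta^*(a\otimes I)=\sigma(a)k_\eta^*$, and the recursion gives $k_\eta^*(T_\xi\otimes I)=\eta^*L_\xi k_\eta^*$. Since $k_\eta^*(1\otimes h)=h$, the first identity follows for polynomials, and then for all $X$ by continuity. It implies multiplicativity. Uniqueness holds because polynomials are dense. The recursion also gives $\eta^{(n)*}(I\otimes b)\zeta^{(n)}=\theta_{\eta,\zeta}^n(b)$, and summing over $n$ yields the second identity.
\end{proof}

In particular, $\widehat X$ is the function studied in \cite{MS04,MS08}.

\section{Schur class functions and their realization}

In this section $\Omega$ is a subset of $\bD(E^\sigma)$ and $\Omega^*=\{\eta^*:\eta\in\Omega\}$. We also fix projections $q_1,q_2\in\sigma(M)$ and write $\cE_i=q_i\cE$. These are $N$-spaces.

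\begin{definition}
The \emph{Pick kernel} of $Z:\Omega^*\to B(\cE)$ is the family of maps $K(\eta,\zeta):N\to B(\cE)$, $\eta,\zeta\in\Omega$, determined by
\begin{equation}\label{pick}
K(\eta,\zeta)\bigl(b-\theta_{\eta,\zeta}(b)\bigr)=b-Z(\eta^*)\,b\,Z(\zeta^*)^*.
\end{equation}
We call $Z$ a \emph{Schur class operator function} if the map $(b_{ij})\mapsto(K(\eta_i,\eta_j)(b_{ij}))$ is completely positive on $M_k(N)$ for every $k$ and all $\eta_1,\dots,\eta_k\in\Omega$.
\end{definition}

\begin{definition}
Let $H$ be an $N$-space, and let
\[
V=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\cE_1\oplus H\to\cE_2\oplus(E^\sigma\otimes H)
\]
be an $N$-linear contraction; in particular, $A\in q_2\sigma(M)q_1$. Its \emph{transfer function} is
\[
Z_V(\eta^*)=A+B(I-L_\eta^*D)^{-1}L_\eta^*C,\qquad\eta\in\bD(E^\sigma).
\]
We call $V$ a \emph{system matrix} if it is a coisometry and, when $E$ is full, a unitary.
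\end{definition}

\begin{theorem}\label{easy}
If $X\in H^\infty(E)$ and $\|X\|\le1$, then $\widehat X$ is a Schur class operator function on $\bD(E^\sigma)^*$.
\end{theorem}

\begin{proof}
Put $R_\eta=((I-XX^*)^{1/2}\otimes I)k_\eta$. By (\ref{eigen}),
\[
K(\eta,\zeta)(b)=k_\eta^*\bigl((I-XX^*)\otimes b\bigr)k_\zeta=R_\eta^*(I\otimes b)R_\zeta .
\]
A kernel of this form is completely positive.
\end{proof}

\begin{theorem}\label{realization}
Every Schur class operator function $Z:\Omega^*\to q_2B(\cE)q_1$ is the restriction of the transfer function of a system matrix.
\end{theorem}

\begin{proof}
On the algebraic tensor product $\mathbb C\Omega\otimes N\otimes\cE_2$, where $\mathbb C\Omega$ has basis $\Omega$, the form
\[
\ip{\eta\otimes b\otimes g}{\zeta\otimes b'\otimes h}=\ip g{K(\eta,\zeta)(b^*b')h}
\]
is positive by hypothesis. Let $H_0$ be the Hausdorff completion. Left multiplication by a unitary of $N$ preserves the form, so $N$ acts on $H_0$. The action is normal because each $K(\eta,\zeta)$ is ultraweakly continuous. Writing $\iota_\eta h$ for the class of $\eta\otimes I\otimes h$, we have $\ip{\iota_\eta g}{b\,\iota_\zeta h}=\ip g{K(\eta,\zeta)(b)h}$. Put
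\begin{align*}
x_{\eta,h}&=h\oplus L_\eta\iota_\eta h\in\cE_2\oplus(E^\sigma\otimes H_0),\\
y_{\eta,h}&=Z(\eta^*)^*h\oplus\iota_\eta h\in\cE_1\oplus H_0 .
\end{align*}
Equation (\ref{pick}) says that $\ip{x_{\eta,g}}{b\,x_{\zeta,h}}=\ip{y_{\eta,g}}{b\,y_{\zeta,h}}$ for all $b\in N$. Hence $b\,x_{\eta,h}\mapsto b\,y_{\eta,h}$ extends to an $N$-linear unitary $v$ between the closed $N$-subspaces that these vectors generate. Let $\cM_2$ and $\cM_1$ be the orthogonal complements of the domain and the range of $v$.

Choose an infinite cardinal $\kappa$ bounding the dimensions of $\cM_1$, $\cM_2$, $\cE$ and $E\otimes\cE$. Replace $H_0$ by $H=H_0\oplus\cE^{(\kappa)}$. By Lemma \ref{intertwiners}(ii), the two complements become
\[
\cN_2=\cM_2\oplus(E\otimes\cE)^{(\kappa)},\qquad\cN_1=\cM_1\oplus\cE^{(\kappa)}.
\]
By Lemma \ref{multiples}, $\cN_2$ embeds in $\cN_1$. If $E$ is full, Lemmas \ref{multiples} and \ref{intertwiners}(iii) show that $\cN_1$ also embeds in $\cN_2$. In that case the two are equivalent, by the Schr\"oder--Bernstein theorem for projections \cite[Proposition V.1.3]{Ta}. In either case $v$ extends to the adjoint of a system matrix $V$.

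The equation $V^*x_{\eta,h}=y_{\eta,h}$ reads
\[
A^*h+C^*L_\eta\iota_\eta h=Z(\eta^*)^*h,\qquad B^*h+D^*L_\eta\iota_\eta h=\iota_\eta h .
\]
Solving the second equation for $\iota_\eta h$ and substituting in the first gives $Z(\eta^*)^*h=Z_V(\eta^*)^*h$.
\end{proof}

The next proof is the one that departs from \cite{MS08}. It applies to all $N$-linear contractions, and not only to system matrices.

\begin{theorem}\label{evaluation}
For every $N$-linear contraction $V:\cE_1\oplus H\to\cE_2\oplus(E^\sigma\otimes H)$ there is an $X\in H^\infty(E)$ with $\|X\|\le1$ and $\widehat X=Z_V$ on $\bD(E^\sigma)^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{multiples}, $H$ is a direct summand of some $\cE^{(J)}$. Extending $V$ by zero does not change $Z_V$, so we may assume that $H=\cE^{(J)}$ and $\cE_1=\cE_2=\cE$. Lemma \ref{intertwiners}(ii) identifies $E^\sigma\otimes H$ with $(E\otimes\cE)^{(J)}$, and $L_\eta$ with the diagonal operator whose entries are all $\eta$. Every entry of $V$ is $N$-linear. By the double commutant theorem and Lemma \ref{intertwiners}(i),
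\[
V=\begin{pmatrix}\sigma(a)&(\sigma(a_j))\\(L_{\xi_i})&(L_{\xi_{ij}})\end{pmatrix}_{i,j\in J},
\qquad a,a_j\in M,\quad\xi_i,\xi_{ij}\in E .
\]
For a finite set $F\subseteq J$, let $V_F$ be the section of $V$ with $i,j\in F$, and form the matrix of polynomials
\[
\mathbf V=\begin{pmatrix}\mathbf A&\mathbf B\\\mathbf C&\mathbf D\end{pmatrix}
=\begin{pmatrix}a&(a_j)\\(T_{\xi_i})&(T_{\xi_{ij}})\end{pmatrix}_{i,j\in F}.
\]
Since $T_\xi^*T_\zeta=\ip\xi\zeta$ and $L_\xi^*L_\zeta=\sigma(\ip\xi\zeta)$, the matrix $\mathbf V^*\mathbf V$ has entries in $M$, and $\sigma$ carries it to $V_F^*V_F$. As $\sigma$ is faithful, $\|\mathbf V\|=\|V_F\|\le1$.

For $0<r<1$, put
\[
Y=r(I-r\mathbf D)^{-1}\mathbf C,\qquad X_{F,r}=\mathbf A+\mathbf BY\in\cT_+(E).
\]
Then $\mathbf V\binom IY=\binom{X_{F,r}}{r^{-1}Y}$. Therefore $X_{F,r}^*X_{F,r}+r^{-2}Y^*Y\le I+Y^*Y$, and so $\|X_{F,r}\|\le1$.

Let $P_F$ be the projection of $\cE^{(J)}$ onto $\cE^{(F)}$. Evaluating the Neumann series for $Y$ by Lemma \ref{cauchy} gives
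\[
\widehat{X_{F,r}}(\eta^*)=A+\sum_{n\ge0}r^{n+1}B(P_FL_\eta^*D)^nP_FL_\eta^*C .
\]
The $n$th term has norm at most $\|\eta\|^{n+1}$. It converges strongly to $B(L_\eta^*D)^nL_\eta^*C$ as $F\uparrow J$ and $r\uparrow1$. So $\widehat{X_{F,r}}(\eta^*)\to Z_V(\eta^*)$ strongly for each $\eta$. Take for $X$ any ultraweak cluster point of the net $(X_{F,r})$.
\end{proof}

It remains to consider the uniqueness of $X$.

\begin{lemma}\label{injective}
If $\sigma$ is an infinite multiple of a faithful normal representation $\sigma_0$, then $\widehat X=0$ implies $X=0$.
\end{lemma}

\begin{proof}
First, $\sigma(X_0)=\widehat X(0)=0$. Fix $n\ge1$. Let $\sigma_0$ act on $K$, and choose distinct copies $K_0,\dots,K_n$ of $K$ among the summands of $\cE$. Given $\eta_1,\dots,\eta_n\in\bD(E^{\sigma_0})$, let $\eta\in\bD(E^\sigma)$ map $K_{j-1}$ to $E\otimes K_j$ by $\eta_j$ for $1\le j\le n$, and vanish on the other summands. Put
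\[
Y=(I\otimes\eta_n)\cdots(I\otimes\eta_2)\eta_1:K\to E^{\otimes n}\otimes K .
\]
By (\ref{value}), the block of $\widehat X(\eta^*)$ from $K_n$ to $K_0$ is $h\mapsto Y^*(X_n\otimes h)$. By Lemma \ref{intertwiners}(ii) and induction, the ranges of the operators $Y$ span a dense subspace of $E^{\otimes n}\otimes K$. Hence $X_n=0$ for all $n$, and $X=0$.
\end{proof}

Together these statements give Theorems 3.2, 3.3 and 3.6 and Corollaries 3.7 and 3.9 of \cite{MS08}.

\begin{corollary}\label{summary}
For a function $Z:\Omega^*\to q_2B(\cE)q_1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is a Schur class operator function.
\item[(ii)] $Z=Z_V$ on $\Omega^*$ for a system matrix $V$.
\item[(iii)] $Z=\widehat X$ on $\Omega^*$ for some $X\in H^\infty(E)$ with $\|X\|\le1$.
\end{enumerate}
In particular, every Schur class operator function on $\Omega^*$ extends to one on $\bD(E^\sigma)^*$. If $\Omega=\bD(E^\sigma)$ and $\sigma$ has infinite multiplicity, then $X$ is unique.
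\end{corollary}

\section{Automorphisms of the Hardy algebra}

Nothing from Section 3 is needed for the results proved here. Let $\mathrm{Aut}_M$ be the group of isometric algebra automorphisms of $H^\infty(E)$ that are ultraweak homeomorphisms and fix each element of $M$.

If $u\in\cL(E)$ is a unitary bimodule map, conjugation by $\bigoplus_nu^{\otimes n}$ gives an element $\alpha_u\in\mathrm{Aut}_M$ with $\alpha_u(T_\xi)=T_{u\xi}$. These are the automorphisms that preserve the constant term.

\begin{lemma}\label{schwarz}
If $\beta\in\mathrm{Aut}_M$ and $\bE_0\circ\beta=\bE_0$, then $\beta=\alpha_u$ for a unitary bimodule map $u$.
\end{lemma}

\begin{proof}
The formula $\Psi\xi=\beta(T_\xi)1$ defines a contractive bimodule map $\Psi:E\to\cF(E)$. Let $P$ be the projection of $\cF(E)$ onto $E$, and put $u=P\Psi$. We claim that
\[
\beta(X)_1=uX_1\qquad(X\in H^\infty(E)).
\]
This is clear if $X\in M$ or $X=T_\xi$. If $X$ is a product of two or more creation operators, both sides vanish by (\ref{coefficients}), because each $\beta(T_\xi)$ has constant term zero. The claim follows by continuity.

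The same argument for $\beta^{-1}$ produces a contractive inverse for $u$, so $u$ is unitary. Then $\Psi^*(I-P)\Psi=\Psi^*\Psi-I\le0$, whence $\Psi=P\Psi$. This says that $\beta(T_\xi)1=T_{u\xi}1$, and therefore $\beta(T_\xi)=T_{u\xi}$.
\end{proof}

The \emph{center} of $E$ is $\fZ(E)=\{\gamma\in E:a\gamma=\gamma a\text{ for all }a\in M\}$. Every unitary bimodule map carries it onto itself. If $\gamma\in\fZ(E)$, then $\ip\gamma\gamma$ lies in the center $\fZ(M)$ of $M$, since $a\ip\gamma\gamma=\ip{a^*\gamma}\gamma=\ip\gamma{a\gamma}=\ip\gamma\gamma a$.

\begin{definition}
Let $\fB(E)$ be the set of $\gamma\in\fZ(E)$ such that $\|\gamma\|\le1$ and the spectral projection of $\ip\gamma\gamma$ at the point $1$ is zero. For $\gamma\in\fB(E)$, put
\[
d=(1-\ip\gamma\gamma)^{1/2}\in\fZ(M),\qquad d_*=(I_E-\gamma\ip\gamma\cdot)^{1/2}\in\cL(E).
\]
\end{definition}

The set $\fB(E)$ contains the open unit ball of $\fZ(E)$, and equals it when $\fZ(M)$ is finite dimensional.

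\begin{proposition}\label{mobius}
For each $\gamma\in\fB(E)$ there is a self-adjoint unitary $U\in\cL(\cF(E))$ such that $\alpha_\gamma(X):=UXU$ defines an element of $\mathrm{Aut}_M$ with
\begin{equation}\label{formula}
(I-T_\gamma)\bigl(\ip\gamma\xi-\alpha_\gamma(T_\xi)\bigr)=d\,T_{d_*\xi}\qquad(\xi\in E).
\end{equation}
In particular, $\alpha_\gamma^2=id$ and $\bE_0(\alpha_\gamma(T_\xi))=\ip\gamma\xi$.
\end{proposition}

\begin{proof}
We start on the disc. For $0\le s<1$, define $W_s$ on $H^2$ by
\[
(W_sf)(z)=\frac{\sqrt{1-s^2}}{1-sz}\,f\Bigl(\frac{s-z}{1-sz}\Bigr).
\]
A change of variable on the circle shows that $W_s$ is isometric, and substitution gives $W_s^2=I$. So $W_s$ is a self-adjoint unitary. If $S$ denotes multiplication by $z$, then
\begin{equation}\label{disc}
(I-sS)W_sSW_s=s-S,\qquad(I-sS)W_s1=\sqrt{1-s^2}.
\end{equation}
The matrix of $W_s$ in the basis $\{z^n\}$ has entries that are bounded and continuous in $s$, and $W_0$ is diagonal.

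Let $\gamma=ec$ be the polar decomposition, so that $c=\ip\gamma\gamma^{1/2}$ and its support $p=\ip ee$ lie in $\fZ(M)$. For $a\in M$ we have $(ae-ea)c=0$, and hence $ae-ea=(ae-ea)p=0$. Thus $e$ is central, and $E=eM\oplus E'$ as a bimodule, where $E'$ is the orthogonal complement of $e$. Note that $d_*e=ed$ and that $d_*$ is the identity on $E'$. Put $t=T_e$, so that $T_\gamma=ct$. The Fock space of $eM$ is
\[
\cG=\bigoplus_{n\ge0}e^{\otimes n}M\cong M\oplus pM\oplus pM\oplus\cdots,
\]
and $t$ acts on it as $pS$.

The spectral measure of $c$ is carried by $[0,1)$, so we may substitute $c$ for $s$ in the entries of $W_s$. The matrix identities above persist, by bounded convergence. We obtain a self-adjoint unitary matrix over $\fZ(M)$, which acts as a bimodule map on $M\oplus M\oplus\cdots$. Its product with $1-p$ is diagonal, so it restricts to a self-adjoint unitary $W$ on $\cG$. Since $cp=c$, the identities (\ref{disc}) give
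\begin{equation}\label{onevariable}
(I-ct)WtW=c-t,\qquad(I-ct)W1=d .
\end{equation}

Now expand the tensor powers of $eM\oplus E'$ and group the consecutive factors $eM$. This gives
\begin{equation}\label{words}
\cF(E)=\bigoplus_{n\ge0}\cG\otimes(E'\otimes\cG)^{\otimes n}.
\end{equation}
Define
\[
U=\bigoplus_{n\ge0}(-1)^n\,W\otimes(I_{E'}\otimes W)^{\otimes n}.
\]
This is a self-adjoint unitary that commutes with $M$.

The operator $t$ acts only on the first factor of each summand in (\ref{words}). Hence $(I-ct)UtU=c-t$, or equivalently $(I-ct)(c-UtU)=d^2t$. This is (\ref{formula}) for $\xi=e$.

If $\xi\in E'$, then $T_\xi x=1\otimes\xi\otimes x$ in the decomposition (\ref{words}), so $UT_\xi x=-W1\otimes\xi\otimes Ux$. By (\ref{onevariable}), $(I-ct)UT_\xi=-d\,T_\xi U$. This is (\ref{formula}) for $\xi\in E'$. Both sides of (\ref{formula}) are right $M$-linear in $\xi$, so it holds on all of $E$.

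Finally, let $p_k$ be the spectral projection of $c$ for $[0,1-1/k]$. It commutes with $T_\gamma$, and $\|p_kT_\gamma\|<1$. Multiplying (\ref{formula}) on the left by $p_k$ gives
\[
p_kUT_\xi U=p_k\ip\gamma\xi-(I-p_kT_\gamma)^{-1}p_kd\,T_{d_*\xi}\in\cT_+(E).
\]
Since $p_k\uparrow1$, we get $UT_\xi U\in H^\infty(E)$. So conjugation by $U$ maps $H^\infty(E)$ into itself, and it is onto because $U^2=I$. The last assertion follows on applying $\bE_0$ to (\ref{formula}).
\end{proof}

\begin{theorem}\label{automorphisms}
Let $E$ be any $W^*$-correspondence over any von Neumann algebra $M$. Every $\alpha\in\mathrm{Aut}_M$ has a unique factorization
\[
\alpha=\alpha_\gamma\circ\alpha_u ,
\]
where $\gamma\in\fB(E)$ and $u\in\cL(E)$ is a unitary bimodule map. In particular, $\alpha$ is unitarily implemented and completely isometric.
\end{theorem}

\begin{proof}
Put $\chi=\bE_0\circ\alpha^{-1}$. The map $\xi\mapsto\chi(T_\xi)$ is a contractive bimodule map from $E$ to $M$. By self-duality, $\chi(T_\xi)=\ip\gamma\xi$ for some $\gamma$ with $\|\gamma\|\le1$. Left linearity gives $\ip{a^*\gamma}\xi=\ip{\gamma a^*}\xi$ for all $a$ and $\xi$, so $\gamma$ is central.

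The contractions $T_\gamma^n$ raise degree by $n$, so they tend to $0$ ultraweakly. Hence $\ip\gamma\gamma^n=\chi(T_\gamma^n)\to0$ ultraweakly, which means that $\gamma\in\fB(E)$.

The ultraweakly continuous homomorphisms $\chi$ and $\bE_0\circ\alpha_\gamma$ agree on the generators, so they are equal. Therefore $\bE_0\circ\alpha_\gamma\circ\alpha=\bE_0$. By Lemma \ref{schwarz}, $\alpha_\gamma\circ\alpha=\alpha_u$, and so $\alpha=\alpha_\gamma\circ\alpha_u$.

In any such factorization, $\bE_0(\alpha^{-1}(T_\xi))=\ip\gamma\xi$. This determines $\gamma$, and then $u$.
\end{proof}

If $\fZ(E)=\{0\}$, then $\gamma=0$. Since $\alpha_0(T_\xi)=-T_\xi$, every element of $\mathrm{Aut}_M$ then comes from a unitary bimodule map.

We now translate the theorem into the language of functions. By Lemma \ref{intertwiners}(i), $\gamma\mapsto L_\gamma$ is an isometry of $\fZ(E)$ onto the center of $E^\sigma$. For $\gamma\in\fZ(E)$ with $\|\gamma\|<1$, put
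\[
\Delta=(I-L_\gamma^*L_\gamma)^{1/2}=\sigma(d),\qquad\Delta_*=(I-L_\gamma L_\gamma^*)^{1/2}=d_*\otimes I .
\]
The associated M\"obius transformation is
\begin{align*}
g_\gamma(\eta^*)&=\Delta(I-\eta^*L_\gamma)^{-1}(L_\gamma^*-\eta^*)\Delta_*^{-1}\\
&=L_\gamma^*-\Delta(I-\eta^*L_\gamma)^{-1}\eta^*\Delta_* .
\end{align*}
It is a classical fact that $g_\gamma$ maps $\bD(E^\sigma)^*$ biholomorphically onto itself \cite{Ha}.

\begin{corollary}\label{composition}
Let $\alpha=\alpha_\gamma\circ\alpha_u\in\mathrm{Aut}_M$. There is a self-map $g$ of $\bD(E^\sigma)^*$ with $\widehat{\alpha(X)}=\widehat X\circ g$ for all $X$ if and only if $\|\gamma\|<1$. In that case
\[
g(\eta^*)=g_\gamma(\eta^*)(u\otimes I).
\]
The condition $\|\gamma\|<1$ is automatic when $\fZ(M)$ is finite dimensional.
\end{corollary}

\begin{proof}
Suppose $\|\gamma\|<1$. Evaluate (\ref{formula}) at $\eta^*$, noting that $\Delta\in\sigma(M)$ commutes with $\eta^*L_\gamma\in N$. The result is $\widehat{\alpha_\gamma(T_\xi)}(\eta^*)=g_\gamma(\eta^*)L_\xi$. Hence $\widehat{\alpha(T_\xi)}(\eta^*)=g_\gamma(\eta^*)(u\otimes I)L_\xi$, and the uniqueness in Lemma \ref{cauchy} gives the formula for all $X$.

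Conversely, if $g$ exists, then $g(0)L_\xi=\sigma(\bE_0(\alpha(T_\xi)))=\sigma(\ip\gamma{u\xi})$. So $g(0)=L_{u^*\gamma}^*$, and $\|\gamma\|=\|g(0)\|<1$.
\end{proof}

\begin{remark}
The argument in \cite{MS08} assumes that the operator $\tau(0)=L_{u^*\gamma}$ \emph{splits}. This means that there are projections $P_1,P_2\in N$ with sum $I$ such that $P_1\tau(0)^*\tau(0)P_1=P_1$ and $\|\tau(0)P_2\|<1$. Since $\tau(0)^*\tau(0)=\sigma(\ip\gamma\gamma)$ has no eigenvalue $1$, the projection $P_1$ must vanish. So splitting is equivalent to $\|\gamma\|<1$, and Corollary \ref{composition} recovers \cite[Theorem 4.9]{MS08}.

Theorem 4.22 of \cite{MS08} rests on the remark that $\tau(0)$ always splits when $\fZ(M)$ is atomic. For an atomic center, however, membership in $\fB(E)$ says only that $\|q\gamma\|<1$ for each minimal central projection $q$. With this condition in place of $\|\gamma\|<1$, that theorem is a special case of Theorem \ref{automorphisms}. Example \ref{counter} shows that the change is necessary.
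\end{remark}

\section{Examples from graphs}

For the correspondence of a directed graph, $H^\infty(E)$ is generated by the vertex projections $P_v$ and the creation operators $S_x=T_{\delta_x}$ of the edges. The center of $E$ consists of the vectors supported on loops.

\begin{example}
Take two vertices $v,w$, an edge $x$ from $v$ to $w$, an edge $y$ from $w$ to $v$, and a loop $\ell$ at $w$. Then $\fB(E)=\{\lambda\delta_\ell:|\lambda|<1\}$. For $\gamma=\lambda\delta_\ell$, equation (\ref{formula}) gives
\begin{align*}
\alpha_\gamma(S_x)&=-(1-|\lambda|^2)^{1/2}(I-\lambda S_\ell)^{-1}S_x,\\
\alpha_\gamma(S_y)&=-S_y,\\
\alpha_\gamma(S_\ell)&=(I-\lambda S_\ell)^{-1}(\bar\lambda P_w-S_\ell).
\end{align*}
These are identities in the algebra. In \cite[Section 5]{MS08} the images of the generators are found modulo the kernel of $X\mapsto\widehat X$.
\end{example}

\begin{example}\label{counter}
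Take countably many vertices, with one loop at each and no other edges. Then $M=E=\ell^\infty$, the left action is faithful, and the center of $M$ is atomic. The algebra $H^\infty(E)$ consists of the bounded sequences $(f_n)$ in $H^\infty(\bD)$.

Put $s_n=1-1/n$ and $\gamma=(s_n)$. Then $\gamma\in\fB(E)$ and $\|\gamma\|=1$. The automorphism $\alpha_\gamma$ replaces $f_n(z)$ by $f_n\bigl((s_n-z)/(1-s_nz)\bigr)$. It is completely isometric, is an ultraweak homeomorphism, and fixes $M$. By the uniqueness in Theorem \ref{automorphisms}, it has no factorization with a M\"obius parameter of norm less than one.
\end{example}

\end{document}
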